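\documentclass{amsart}

\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Uniform bounds for eigenfunctions via the divergence theorem]
{Uniform bounds for eigenfunctions on manifolds with boundary via the
divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieser proved that an $L^2$-normalized Dirichlet or Neumann eigenfunction
with eigenvalue $-\lam^2$ on a compact $n$-dimensional manifold with boundary
is bounded by $C\lam^{(n-1)/2}$. We give a short proof, for all $n\geq2$ and
both boundary conditions at once. It consists of a reflection in the boundary
and two applications of the divergence theorem. No parametrix, Fourier analysis
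or elliptic a priori estimate is used. A small modification gives the same
bound for spectral clusters.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact smooth Riemannian manifold with smooth
boundary, $n=\dim M\geq2$, and $\Delta$ is its Laplacian. We study functions
$u\in C^\infty(M)$ which satisfy, for some $\lam>0$,
\begin{equation}\label{evproblem}
(\Delta+\lam^2)u=0,\qquad
u_{|\partial M}=0\quad\text{or}\quad\partial_\nu u_{|\partial M}=0,
\end{equation}
and
\begin{equation}\label{norm}
\|u\|_2=1.
\end{equation}
Here $\partial_\nu$ is the normal derivative and $\|\cdot\|_q$ is the norm of
$L^q(M)$. The letter $C$, and the constants implicit in $O(\cdot)$, depend on
$(M,g)$ alone and may change from line to line.

Sobolev embedding gives $\|u\|_\infty\leq C\lam^{n/2}$. The purpose of this
paper is to show that the sharp bound, which is better by a factor
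$\lam^{-1/2}$, requires only calculus.

\begin{theorem}[Grieser \cite{Gri}]\label{mainthm}
If $u$ satisfies \eqref{evproblem} and \eqref{norm}, then
\begin{equation}\label{thmbound}
\|u\|_\infty\leq C\lam^{(n-1)/2}.
\end{equation}
\end{theorem}

Radial eigenfunctions of the Euclidean ball show that the exponent cannot be
lowered, see \cite{Gri}. The theorem has a familiar consequence.

\begin{cor}\label{cor}
For either boundary condition, the solutions of \eqref{evproblem} form a space
of dimension at most $C\lam^{n-1}$.
\end{cor}

\medskip

{\em Outline of the proof of Theorem \ref{mainthm}.}
Fix $p\in M$. After reflection in the boundary, $u$ becomes a solution $v$ of an
equation with Lipschitz coefficients in a ball $B_R\subset\R^n$. The centre
corresponds to $p$, and $R$ is independent of $p$ and $\lam$. We follow the two
quantities
\begin{equation}\label{Em}
E(r)=\int_{B_r}\bigl(|\nabla v|^2+\lam^2v^2\bigr)\,dx,\qquad
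m(r)=\int_{B_r}v^2\,dx
\end{equation}
as $r$ decreases from $R$ to $0$. Up to bounded factors,
\begin{itemize}
\item $E(r)/r$ is an increasing function of $r$ for $\lam^{-1}\leq r\leq R$,
\item $m(r)/r^n$ is an increasing function of $r$ for $0<r\leq\lam^{-1}$.
\end{itemize}
Since $E(R)\leq C\lam^2$, these two facts give
\begin{equation}\label{chain}
u(p)^2\leq C\lam^n m(\lam^{-1})\leq C\lam^{n-2}E(\lam^{-1})
\leq C\lam^{n-3}E(R)\leq C\lam^{n-1}.
\end{equation}

The gain over the Sobolev bound comes from the first fact. For the Euclidean
Laplacian it rests on the identity
\[
\Div\Bigl[\bigl(2x\cdot\nabla v+(n-1)v\bigr)\nabla v
+\bigl(\lam^2v^2-|\nabla v|^2\bigr)x\Bigr]=|\nabla v|^2+\lam^2v^2 .
\]
On the sphere $|x|=r$, the normal component of the field in brackets is at most
$r+\frac{n-1}{2\lam}$ times the right hand side. Hence
$E\leq(r+\frac{n-1}{2\lam})E'$. Lipschitz coefficients change this calculation by
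relative errors $O(r)$, which are harmless because they are integrable against
$dr/r$. The second fact is a mean value inequality, and it is proved in the same
way with a different vector field.

\medskip

{\em Related results.}
For closed manifolds, \eqref{thmbound} goes back to Levitan \cite{Lev},
Avakumovi\'c \cite{Ava} and H\"ormander \cite{Hor}. Grieser's proof \cite{Gri}
uses the structure of the reflected wave kernel
\cite[Theorem 17.5.9]{HorIII} at distance at least $\lam^{-1}$ from
$\partial M$, and a maximum principle closer to $\partial M$. Sogge \cite{Sog02}
shortened this by quoting the local Weyl law near the boundary
\cite[Theorem 17.5.10]{HorIII}, and obtained the bound for Dirichlet spectral
clusters. For Neumann clusters see Xu \cite{Xu}.

Two approaches that avoid the boundary parametrix are closer to ours.
Smith \cite{Smi} proved the $L^\infty$ cluster bound for Lipschitz coefficients on
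closed manifolds. This implies Theorem \ref{mainthm} by reflection, a standard
device which is used in \cite{SmiSog}, for example. In that approach the solution
is split into pieces with frequency in narrow cones, and an energy estimate
in a coordinate direction is applied to each piece. Koch, Smith and Tataru
\cite{KST} derive such an estimate from the divergence theorem, with the
multiplier $\partial_1v$. They need a lower bound for a flux, and this is
where the frequency localization enters. With the radial multiplier the
divergence itself is positive. Only an upper bound for the flux is then needed, and
that holds pointwise.

Christianson and Toth \cite{ChrTot} gave a stationary proof of Theorem
\ref{mainthm} for $n\geq3$. They bound the $L^2$ mass in a ball of radius $r$ by
$Cr$, down to $r\approx\lam^{-1}$, and then pass to a pointwise bound. This
division into two steps, which for closed manifolds is due to Sogge
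\cite{Sog16}, is also ours. Their first step uses semiclassical pseudodifferential
factorization and bounds for the boundary traces of eigenfunctions. Their second
uses Green's function and elliptic estimates in higher Sobolev spaces. In
\cite{ChrTot2} they use a Rellich commutator to prove mass bounds at scales above
the wavelength in convex planar domains.

The tools used below are classical. The identity displayed above is of the type
introduced by Rellich \cite{Rel} and Morawetz (see \cite{MorLud}). Perthame and
Vega \cite{PerVeg} used such multipliers to bound
$\sup_r r^{-1}\int_{B_r}$ of the energy density for Helmholtz equations in $\R^n$,
and \cite{CDL} treats variable coefficients. Monotonicity formulas with $O(r)$ errors
for Lipschitz coefficients are familiar from Garofalo and Lin \cite{GarLin}.
Lemma \ref{lemin} is a case of the standard local boundedness estimate
\cite[Theorem 8.17]{GilTru}. The contribution of this paper is the observation
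that the radial identity, applied to the reflected eigenfunction, replaces all
of the wave and microlocal analysis in the earlier proofs. None of the results just
cited is used below.

\medskip

{\em Contents of the paper.}
Section \ref{secbasic} contains the deduction of Corollary \ref{cor}, the
reflection, and an elementary differential inequality. The estimates for $E$ and
$m$ are in Sections \ref{secout} and \ref{secin}, and they complete the proof of
Theorem \ref{mainthm}. Section \ref{secsums}, which is not needed for that proof,
extends the bound to spectral clusters.

\section{Basic facts}\label{secbasic}

By considering real and imaginary parts, we may take all functions to be real.

\subsection{Multiplicities}
Corollary \ref{cor} follows from Theorem \ref{mainthm} by the usual argument, as
in \cite{Gri}. Let $w_1,\dots,w_d$ be an orthonormal basis of the eigenspace and
put $a=\sum_i w_i^2$. The eigenfunction $\sum_i w_i(p)w_i$ has norm $a(p)^{1/2}$
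and takes the value $a(p)$ at $p$. So $a(p)\leq C\lam^{n-1}$ for every $p$, and
$d=\int_Ma\leq C\lam^{n-1}$.

\subsection{Reflection in the boundary}
We write $B_r=\{x\in\R^n:|x|\leq r\}$. From now on $\nabla$, $\Div$ and
$|\cdot|$ are Euclidean.

\begin{lemma}\label{lemrefl}
There is $R\in(0,1]$, depending only on $(M,g)$, with the following property.
Let $u$ satisfy \eqref{evproblem} and \eqref{norm}, and let $p\in M$. Then there
are functions $v$ and $b$ on $B_R$, and a function $A$ on $B_R$ whose values are
positive definite symmetric matrices, such that:
\begin{enumerate}
\item[(a)] $A$ and $b$ have Lipschitz constants at most $C$, and $A(0)=\Id$,
$b(0)=1$;
\item[(b)] $v$ is $C^1$, $\nabla v$ is Lipschitz, and almost everywhere
\begin{equation}\label{localeq}
\Div(A\nabla v)+\lam^2bv=0;
\end{equation}
\item[(c)] $v(0)=u(p)$, and $E(R)\leq C\lam^2$ with $E$ as in \eqref{Em}.
\end{enumerate}
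\end{lemma}

\begin{proof}
In a chart, $u$ satisfies \eqref{localeq} with $b=(\det g_{ij})^{1/2}$ and
$A=b\,(g^{ij})$. Near $\partial M$ we use boundary normal coordinates $(x',x_n)$,
in which $M$ is given by $x_n\geq0$ and $g^{jn}=0$ for $j<n$. Fix finitely many
charts, each a closed ball in the interior or a closed half ball in boundary normal
coordinates, such that the concentric balls and half balls of half the radius cover
$M$.

In a half ball, extend $g^{ij}$, $A$ and $b$ evenly in $x_n$. The extensions are
Lipschitz on the full ball. Extend $u$ oddly in the Dirichlet case and evenly in the
Neumann case. Among the functions $u,\partial_1u,\dots,\partial_nu$, the odd ones
are $u,\partial_1u,\dots,\partial_{n-1}u$ in the first case and $\partial_nu$ in the
second. These vanish at $x_n=0$ by the boundary condition. Therefore $u$ and
$\nabla u$ are continuous. They are smooth up to $x_n=0$ from either side, so they
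are Lipschitz. Since $A_{jn}=0$ for $j<n$, the equation is invariant under
$x_n\mapsto-x_n$, and so it holds wherever $x_n\neq0$.

Now let $x_0$ represent $p$ in one of the smaller balls or half balls. Put
$T=(g^{ij}(x_0))^{1/2}$ and $v(x)=u(x_0+Tx)$. Then $v$ satisfies \eqref{localeq}
with the coefficients
\[
b(x_0)^{-1}\,T^{-1}A(x_0+Tx)\,T^{-1}\quad\text{and}\quad b(x_0)^{-1}\,b(x_0+Tx),
\]
which equal $\Id$ and $1$ at $x=0$. By compactness, $T^{\pm1}$ and
$b(x_0)^{\pm1}$ are bounded independently of $p$. Hence (a) and (b) hold on a ball
of fixed radius $R\leq1$. Finally, by Green's formula on $M$,
\[
E(R)\leq C\int_M\bigl(|du|_g^2+\lam^2u^2\bigr)=2C\lam^2. \qedhere
\]
\end{proof}

The boundary plays no further role. The vector fields in Sections \ref{secout} and
\ref{secin} are Lipschitz, so the divergence theorem applies to them. (They are
in fact continuous, and smooth on either side of a hyperplane.) Identities
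involving their derivatives are meant almost everywhere. The integrands in
\eqref{Em} are continuous, so $E$ and $m$ are $C^1$, and $E'(r)$ and $m'(r)$ are the
integrals of the same functions over $\partial B_r$.

The eigenfunctions with $0<\lam\leq R^{-1}$ lie in finitely many
finite-dimensional eigenspaces, so \eqref{thmbound} holds for them. We assume from
now on that $\lam>R^{-1}$. In particular $\lam>1$.

\subsection{A differential inequality}

\begin{lemma}\label{lemode}
Let $k>0$ and $0<r_1\leq r_2$. Suppose that on $[r_1,r_2]$ the function $F\geq0$ is
$C^1$, the function $s\geq0$ is continuous, and
\[
k(1-s)F\leq(1+s)\,rF'.
\]
Then
\[
\frac{F(r_1)}{r_1^k}\leq
\exp\Bigl(2k\int_{r_1}^{r_2}s(r)\,\frac{dr}r\Bigr)\frac{F(r_2)}{r_2^k}.
\]
\end{lemma}

\begin{proof}
Since $(1-s)/(1+s)\geq1-2s$, we have $rF'\geq k(1-2s)F$. This says that
$r^{-k}F(r)\exp\bigl(2k\int_{r_1}^r s(t)\,dt/t\bigr)$ has nonnegative derivative.
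\end{proof}

\section{Estimates above the wavelength}\label{secout}

In this section and the next, $v$, $A$ and $b$ are as in Lemma \ref{lemrefl}, and
we abbreviate
\[
e=|\nabla v|^2+\lam^2v^2,\qquad Q=A\nabla v\cdot\nabla v,\qquad D=x\cdot\nabla .
\]
The operator $D$ acts on vectors and matrices entry by entry. By (a), each of
$A-\Id$, $b-1$, $DA$ and $Db$ is $O(|x|)$.

\begin{lemma}\label{lemout}
For $\lam^{-1}\leq r\leq R$ we have $E(r)\leq C\,r\,E(R)$.
\end{lemma}

\begin{proof}
Consider the vector field
\[
W=\bigl(2Dv+(n-1)v\bigr)A\nabla v+\bigl(\lam^2bv^2-Q\bigr)x .
\]
We have $\nabla Dv=\nabla v+D\nabla v$ and
$DQ=2A\nabla v\cdot D\nabla v+(DA)\nabla v\cdot\nabla v$. Using \eqref{localeq}, we
find that the two summands of $W$ have divergences
\[
(n+1)Q+DQ-(DA)\nabla v\cdot\nabla v-2\lam^2bv\,Dv-(n-1)\lam^2bv^2
\]
and
\[
n\lam^2bv^2+2\lam^2bv\,Dv+\lam^2(Db)v^2-nQ-DQ .
\]
Adding them gives
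\begin{equation}\label{divW}
\Div W=Q+\lam^2bv^2-(DA)\nabla v\cdot\nabla v+\lam^2(Db)v^2\geq(1-C|x|)\,e .
\end{equation}

On $\partial B_r$ let $\nu=x/r$ and $v_r=\nu\cdot\nabla v$. Then $Dv=rv_r$ and
$A\nabla v\cdot\nu=v_r+O(r|\nabla v|)$, so
\[
W\cdot\nu=r\bigl(2v_r^2-|\nabla v|^2+\lam^2v^2\bigr)
+O\bigl(r^2e+|v||\nabla v|\bigr).
\]
Since $v_r^2\leq|\nabla v|^2$ and $|v||\nabla v|\leq e/\lam$, it follows that
\begin{equation}\label{fluxW}
W\cdot\nu\leq\Bigl(1+Cr+\frac C{\lam r}\Bigr)\,r\,e .
\end{equation}

By \eqref{divW}, \eqref{fluxW} and the divergence theorem on $B_r$,
\begin{equation}\label{odeE}
(1-s)E\leq(1+s)\,rE',\qquad s(r)=C\Bigl(r+\frac1{\lam r}\Bigr).
\end{equation}
As $\int_{1/\lam}^Rs\,dr/r\leq2C$, Lemma \ref{lemode} with $k=1$ gives the claim.
\end{proof}

\section{Estimates below the wavelength}\label{secin}

It remains to pass from the ball of radius $\lam^{-1}$ to its centre.

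\begin{lemma}\label{lemin}
We have $v(0)^2\leq C\lam^n\,m(\lam^{-1})$.
\end{lemma}

\begin{proof}
Fix $r\in(0,\lam^{-1}]$ and consider on $B_r$ the vector field
\[
Y=v^2Ax+(r^2-|x|^2)\,vA\nabla v .
\]
In its divergence the terms $2v\nabla v\cdot Ax$ and $-2vx\cdot A\nabla v$ cancel,
because $A$ is symmetric. By \eqref{localeq}, what is left is
\[
\Div Y=v^2\Div(Ax)+(r^2-|x|^2)\bigl(Q-\lam^2bv^2\bigr).
\]
Now $Q\geq0$ and $\Div(Ax)=n+O(r)$, and both $r$ and $\lam^2r^2$ are at most
$\lam r$. Hence
\[
\Div Y\geq n(1-C\lam r)\,v^2\quad\text{in }B_r,
\]
while
\[
Y\cdot\nu=r\,v^2A\nu\cdot\nu\leq(1+C\lam r)\,r\,v^2\quad\text{on }\partial B_r .
\]
The divergence theorem gives
\begin{equation}\label{odem}
n(1-s)\,m\leq(1+s)\,rm',\qquad s(r)=C\lam r .
\end{equation}
As $\int_0^{1/\lam}s\,dr/r=C$, Lemma \ref{lemode} with $k=n$ yields
$r^{-n}m(r)\leq C\lam^nm(\lam^{-1})$. As $r\to0$, the left hand side tends to
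$\operatorname{vol}(B_1)\,v(0)^2$.
\end{proof}

The four inequalities in \eqref{chain} now follow, in order, from Lemma
\ref{lemin}, the trivial bound $\lam^2m\leq E$, Lemma \ref{lemout} and Lemma
\ref{lemrefl}(c). Since $p\in M$ was arbitrary, Theorem \ref{mainthm} is proved.
\qed

\section{Spectral clusters}\label{secsums}

The same two vector fields give the stronger estimate of
\cite{Sog02,Smi,Xu}. Let $u_1,u_2,\dots$ be a real orthonormal basis of Dirichlet
or of Neumann eigenfunctions, with $-\Delta u_j=\lam_j^2u_j$ and $\lam_j\geq0$. In
this section $\lam^2$ need not be an eigenvalue, and all sums are over those $j$ with
$\lam-1\leq\lam_j\leq\lam$.

\begin{proposition}\label{propsums}
For $\lam\geq1$ and $p\in M$ we have $\sum_ju_j(p)^2\leq C\lam^{n-1}$.
\end{proposition}

\begin{proof}
It suffices to treat large $\lam$. Let $N^2$ be the maximum of $\sum_ju_j^2$ over
$M$, attained at $p$. We may assume $N>0$. Put
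\[
u=N^{-1}\sum_ju_j(p)\,u_j,\qquad f=(\Delta+\lam^2)u .
\]
Then $u(p)=N$, $\|u\|_2=1$ and $\int_M|du|_g^2\leq\lam^2$. Since
$0\leq\lam^2-\lam_j^2\leq2\lam$, orthogonality gives $\|f\|_2\leq2\lam$ and the
Cauchy--Schwarz inequality gives $\|f\|_\infty\leq2\lam N$. We carry out the
construction of Lemma \ref{lemrefl}, reflecting $f$ in the same way as $u$. The
conclusions are the same, except that the right hand side of \eqref{localeq} is now
a function $h$ with
\[
\|h\|_{L^2(B_R)}\leq C\lam,\qquad|h|\leq C\lam N .
\]

For $\lam^{-1}\leq r\leq R$, the divergence of $W$ acquires the term
$(2Dv+(n-1)v)h$. On $B_r$ this is $O(re^{1/2}|h|)$, so its integral is bounded in
absolute value by
\[
Cr\lam E^{1/2}\leq Cr^{1/2}(E+\lam^2r).
\]
The function $F_0=\lam^2r$ satisfies $rF_0'=F_0$. Therefore $E+\lam^2r$ satisfies
\eqref{odeE} with $s=C(r^{1/2}+(\lam r)^{-1})$. The integral
$\int_{1/\lam}^Rs\,dr/r$ is still bounded, so Lemma \ref{lemode} gives
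$E(\lam^{-1})\leq C\lam$. Thus $m(\lam^{-1})\leq C\lam^{-1}$.

For $r\leq\lam^{-1}$, the divergence of $Y$ acquires the term $(r^2-|x|^2)vh$, which
is bounded in absolute value by
\[
C\lam r^2N|v|\leq C\lam r\,(v^2+\lam^{-2}N^2).
\]
The function $F_1=\lam^{-2}N^2\operatorname{vol}(B_r)$ satisfies $rF_1'=nF_1$.
Therefore $m+F_1$ satisfies \eqref{odem}, with a larger constant. As in Lemma
\ref{lemin} we obtain
\[
N^2=v(0)^2\leq C\lam^n(m+F_1)(\lam^{-1})\leq C\lam^{n-1}+C\lam^{-2}N^2 .
\]
For large $\lam$ the last term can be absorbed into the left hand side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ava} V.~G. Avakumovi\'c,
\emph{\"Uber die Eigenfunktionen auf geschlossenen Riemannschen
Mannigfaltigkeiten}, Math. Z. \textbf{65} (1956), 327--344.

\bibitem{CDL} F. Cacciafesta, P. D'Ancona and R. Luc\`a,
\emph{Helmholtz and dispersive equations with variable coefficients on exterior
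domains}, arXiv:1403.5288.

\bibitem{ChrTot} H. Christianson and J.~A. Toth,
\emph{Non-concentration estimates for Laplace eigenfunctions on compact
$C^\infty$ manifolds with boundary}, arXiv:2412.17935.

\bibitem{ChrTot2} H. Christianson and J.~A. Toth,
\emph{Small-scale mass estimates for Neumann eigenfunctions: piecewise smooth
planar domains}, arXiv:2309.10875.

\bibitem{GarLin} N. Garofalo and F.-H. Lin,
\emph{Monotonicity properties of variational integrals, $A_p$ weights and unique
continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{GilTru} D. Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed.,
Springer, 1983.

\bibitem{Gri} D. Grieser,
\emph{Uniform bounds for eigenfunctions of the Laplacian on manifolds with
boundary}, Comm. Partial Differential Equations \textbf{27} (2002), 1283--1299;
arXiv:math/0103080.

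\bibitem{Hor} L. H\"ormander,
\emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121}
(1968), 193--218.

\bibitem{HorIII} L. H\"ormander,
\emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{KST} H. Koch, H.~F. Smith and D. Tataru,
\emph{Subcritical $L^p$ bounds on spectral clusters for Lipschitz metrics},
Math. Res. Lett. \textbf{15} (2008); arXiv:0709.2764.

\bibitem{Lev} B.~M. Levitan,
\emph{On the asymptotic behavior of the spectral function of a self-adjoint
differential equation of the second order}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{16} (1952), 325--352.

\bibitem{MorLud} C.~S. Morawetz and D. Ludwig,
\emph{An inequality for the reduced wave operator and the justification of
geometrical optics}, Comm. Pure Appl. Math. \textbf{21} (1968), 187--203.

\bibitem{PerVeg} B. Perthame and L. Vega,
\emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal.
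\textbf{164} (1999), 340--355.

\bibitem{Rel} F. Rellich,
\emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{Smi} H.~F. Smith,
\emph{Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity
metrics}, Math. Res. Lett. \textbf{13} (2006), 967--974.

\bibitem{SmiSog} H.~F. Smith and C.~D. Sogge,
\emph{On the $L^p$ norm of spectral clusters for compact manifolds with
boundary}, Acta Math. \textbf{198} (2007), 107--153.

\bibitem{Sog02} C.~D. Sogge,
\emph{Eigenfunction and Bochner Riesz estimates on manifolds with boundary},
Math. Res. Lett. \textbf{9} (2002), 205--216; arXiv:math/0202032.

\bibitem{Sog16} C.~D. Sogge,
\emph{Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari
and Rivi\`ere}, Adv. Math. \textbf{289} (2016), 384--396.

\bibitem{Xu} X. Xu,
\emph{Eigenfunction estimates for Neumann Laplacian and applications to
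multiplier problems}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3583--3599.

\end{thebibliography}

\end{document}
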